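\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\p}{\partial}
\newcommand{\nx}{\nabla_x}
\newcommand{\ls}{\lesssim}
\newcommand{\hp}{\hat p}
\newcommand{\hq}{\hat q}
\newcommand{\m}{\mathbf{M}}
\newcommand{\mh}{\mathbf{M}^{\frac12}}
\newcommand{\mhh}{\mathbf{M}^{-\frac12}}
\newcommand{\pk}{\mathbf{P}}
\newcommand{\li}{\mathcal{L}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\vv}{\mathcal{V}}
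\newcommand{\nm}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of the Hilbert Expansion\\ for the Relativistic Landau Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ouyang, Wu and Xiao on the local-in-time Hilbert expansion of the relativistic Landau equation around a small relativistic Euler flow. It rests on two $L^2$ inequalities for a linear equation. Commutators and nonlinear terms are treated as sources, and a single contraction gives both the solution and the bound on the original energy and dissipation. No macroscopic dissipation estimate, continuity argument or nonlinear local existence theorem is needed, and every remainder order $k\geq2$ is covered. We also correct the power of the Knudsen number in the truncation error and show that the corrected power is sharp.
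\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Relativistic Landau Equation}

A dilute plasma of fast particles undergoing Coulomb collisions is described by a density $F^\e(t,x,p)$, with $(x,p)\in\R^3\times\R^3$, which solves
\begin{align}\label{landau}
D_tF^\e=\frac1\e\,\mathcal C[F^\e,F^\e],\qquad D_t:=\p_t+\hp\cdot\nx .
\end{align}
Here $\e\in(0,1]$ is the Knudsen number, $p^0=\sqrt{1+|p|^2}$ and $\hp=p/p^0$. All physical constants equal one.

To a fluid state $U=(n_0,u,T_0)$ we associate $u^0=\sqrt{1+|u|^2}$ and the Maxwellian
\begin{align}\label{maxwell}
\m=\frac{n_0}{4\pi T_0K_2(1/T_0)}\exp\Big(-\frac{u^0p^0-u\cdot p}{T_0}\Big),
\end{align}
where $K_2$ is the modified Bessel function. The relativistic Euler equations for $U(t,x)$ are the five conservation laws (see \cite{SS})
\begin{align}\label{euler}
\int_{\R^3}\psi\,D_t\m\ud p=0,\qquad \psi:=(1,p,p^0).
\end{align}
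Ouyang-Wu-Xiao \cite{OWX} derived \eqref{euler} from \eqref{landau} as $\e\to0$ by means of the Hilbert expansion. Our aim is a simpler proof of their theorem.

\subsection{Collision Operator}

Let $r=p^0q^0-p\cdot q\geq1$. We use the standard form of the collision operator \cite{SG,ST}:
\begin{align*}
\mathcal C[G,H]&=\nabla_p\cdot\int_{\R^3}\Phi(p,q)\big[\nabla G(p)H(q)-G(p)\nabla H(q)\big]\ud q,\qquad \Phi=\Lambda\mathcal S,\\
\Lambda&=\frac{r^2}{p^0q^0}(r^2-1)^{-\frac32},\qquad
\mathcal S=(r^2-1)I-(p-q)\otimes(p-q)+(r-1)(p\otimes q+q\otimes p).
\end{align*}
The only facts about $\Phi$ that we quote are the following explicit identities. With $z=p^0q^0(\hp-\hq)$ and $p\neq q$,
\begin{gather}
r^2-1=|z|^2-|p\times q|^2,\qquad \mathcal S=|z|^2I-z\otimes z-(p\times q)\otimes(p\times q),\label{alg1}\\
\nabla_p\cdot\Phi=2\Lambda\,(rq-p).\label{alg2}
\end{gather}
They are direct computations. See \cite{ST} or \cite[Proposition 2.1]{SW} for \eqref{alg1}, and \cite[Lemma 3]{SG} for \eqref{alg2}.

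\subsection{Hilbert Expansion}

Set
\begin{gather*}
\Gamma[f,g]=\mhh\mathcal C[\mh f,\mh g],\qquad \li f=-\Gamma[f,\mh]-\Gamma[\mh,f],\\
\tau f=\mhh D_t(\mh f)=D_tf+\mu f,\qquad \mu=\tfrac12D_t\ln\m .
\end{gather*}
Let $\pk$ be the $L^2_p$-orthogonal projection onto the span $\mathcal N$ of the components of $\psi\mh$, and write $f^\perp=f-\pk f$.

For integers $k\geq2$ and $N\geq2k-1$, we look for a solution of the form
\begin{align}\label{expan}
F^\e=\sum_{n=0}^N\e^nF_n+\e^k\mh f,\qquad F_n=\mh g_n,\quad g_0=\mh .
\end{align}
The expansion in \cite{OWX} is the case $N=2k-1$. The coefficients solve the Hilbert hierarchy
\begin{align}\label{hier}
\li g_{n+1}=-\tau g_n+\sum_{i=1}^n\Gamma[g_i,g_{n+1-i}]\quad(0\leq n<N),\qquad \pk\tau g_N=0 .
\end{align}
With $G=\sum_{n=1}^N\e^{n-1}g_n$, equation \eqref{landau} is then equivalent to
\begin{gather}
\tau f+\e^{-1}\li f=\Gamma[G,f]+\Gamma[f,G]+\e^{k-1}\Gamma[f,f]+S,\label{remain}\\
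S=\e^{N-k}\Big(-\tau g_N+\sum_{\substack{1\leq i,j\leq N\\ i+j>N}}\e^{i+j-N-1}\Gamma[g_i,g_j]\Big).\label{source}
\end{gather}

\subsection{Notation and Convention}

For $s=-1,0,1$, we write $|\cdot|_s$ for the norm of $H^s_p$ and $\nm{\cdot}_s$ for that of $L^2_xH^s_p$, with $\nm\cdot=\nm\cdot_0$. The pairings in $p$ and in $(x,p)$ are $(\cdot,\cdot)$ and $\br{\cdot,\cdot}$. We often use that a bounded Lipschitz function of $p$ is a bounded multiplier on these spaces. Time ranges over $[0,t_0]$, and equations hold in the sense of distributions. The constants $c,C>0$, and those implicit in $\ls$, may depend on $t_0$, the Euler flow, the coefficients $g_n$ and the fixed parameters, but never on $\e$.

The remaining definitions in this paragraph are those of \cite{OWX}. Put
\begin{align*}
\sigma=\int_{\R^3}\Phi(p,q)\m(q)\ud q,\qquad
|f|_\sigma^2=\int_{\R^3}\big(\sigma\nabla_pf\cdot\nabla_pf+T_0^{-2}(\sigma\hp\cdot\hp)f^2\big)\ud p,\qquad
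\nm f_\sigma=\big\||f|_\sigma\big\|_{L^2_x}.
\end{align*}
Fix $N_0\geq3$ and $T\geq\sup T_0$. For $\ell=0,1,2$ let
\begin{gather*}
w_\ell=(p^0)^{2(N_0-\ell)}\exp\Big(\frac{p^0}{5T\ln(\ue+t)}\Big),\qquad Y(t)=\frac1{5T(\ue+t)\ln^2(\ue+t)},\\
Z=\sup_{t,x}\Big\{|\nabla_{t,x}U|\frac{(1+T_0)u^0}{T_0^2}\Big\},
\end{gather*}
so that $\p_tw_\ell=-Yp^0w_\ell$. The energy and dissipation of $f$ are
\begin{align*}
\ee={}&\sum_{\ell=0}^2\e^\ell\nm{\nx^\ell f}^2+\sum_{\ell=0}^1\e^\ell\nm{w_\ell\nx^\ell(f^\perp)}^2+\e^3\nm{w_2\nx^2f}^2,\\
\dd={}&\sum_{\ell=0}^2\e^{\ell-1}\nm{\nx^\ell(f^\perp)}_\sigma^2
+\sum_{\ell=0}^1\e^\ell\Big(\e^{-1}\nm{w_\ell\nx^\ell(f^\perp)}_\sigma^2+Y\nm{\sqrt{p^0}w_\ell\nx^\ell(f^\perp)}^2\Big)\\
&+\e^2\nm{w_2\nx^2(f^\perp)}_\sigma^2+\e^3Y\nm{\sqrt{p^0}w_2\nx^2f}^2+\sum_{\ell=1}^2\e^\ell\nm{\nx^\ell\pk f}^2 .
\end{align*}

We shall work with scaled derivatives and the norms
\begin{align*}
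f_\alpha:=\e^{\frac{|\alpha|}2}\p_x^\alpha f,\qquad
\nm f_{\hh^s}^2:=\sum_{|\alpha|\leq2}\nm{w_{|\alpha|}f_\alpha}_s^2,\qquad
\tn f^2:=\sup_{t}\ee+\int_0^{t_0}\dd\ud t .
\end{align*}
By \emph{Hilbert coefficients} we mean solutions $g_1,\dots,g_N$ of \eqref{hier} such that, for $|\alpha|\leq2$,
\begin{align}\label{coef}
w_0\p_x^\alpha g_n\in L^\infty_t(L^2_x\cap L^\infty_x)H^1_p,\qquad w_0\p_x^\alpha\tau g_N\in L^\infty_tL^2_xH^{-1}_p .
\end{align}
Proposition \ref{prop:coef} constructs them, with arbitrary macroscopic initial data of high Sobolev regularity. As in \cite{OWX}, this construction requires high Sobolev regularity of the flow.

\subsection{Main Results}

\begin{theorem}\label{main}
For each compact set $\mathcal K\subset(0,\infty)^2$ there is $\delta_0>0$ with the following property. Let $U$ solve \eqref{euler} on $[0,t_0]$, with
\begin{align}\label{assump}
(n_0,T_0)\in\mathcal K,\qquad |u|\leq\delta_0,\qquad \nabla_{t,x}^\ell U\in L^\infty\ \ (1\leq\ell\leq3),\qquad Z\leq\tfrac12Y(t_0).
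\end{align}
Let $k\geq2$, $N\geq2k-1$ and $E_0>0$, and let $g_1,\dots,g_N$ be Hilbert coefficients. Then there is $\e_0>0$ such that, for $0<\e\leq\e_0$ and every $f(0)$ with $\ee(0)\leq E_0$, equation \eqref{landau} has a solution \eqref{expan} on $[0,t_0]$ satisfying
\begin{gather}
\sup_{t}\ee+\int_0^{t_0}\dd\ud t\ls\ee(0)+\e\int_0^{t_0}\nm S_{\hh^{-1}}^2\ud t\ls\ee(0)+\e^{2(N-k)+1},\label{est}\\
\sup_{t}\Big(\nm{F^\e-\m}_{H^2_xL^2_p}+\nm{\mhh(F^\e-\m)}_{H^2_xL^2_p}\Big)\ls\e .\label{conv}
\end{gather}
It is the only solution with these data and $\tn f\leq\e^{-1/8}$. If $F^\e(0)\geq0$, then $F^\e\geq0$.
\end{theorem}

\begin{remark}
The flows in \cite[Theorem 1.1]{OWX} are small perturbations of a constant state $(\bar n,0,\bar T)$, so they satisfy the first three conditions in \eqref{assump}. The fourth is exactly the restriction on $t_0$ imposed there. The energy inequality of \cite{OWX} is printed without a multiplicative constant, but its proof produces one, as does ours.
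\end{remark}

\begin{remark}[The truncation error]\label{rem:exp}
In \cite{OWX}, the bound \eqref{est} is stated with $N=2k-1$ and last term $\e^{2k+3}$. This power comes from a remainder equation whose source has size $\e^{k+1}$. Our proof of the first inequality in \eqref{est} applies to any $S$ with $\pk S=0$ and $\e\int\nm S_{\hh^{-1}}^2\ls1$. It therefore gives $\e^{2k+3}$ for the remainder equation written in \cite{OWX}.

The true source \eqref{source} is larger. Its leading term has size $\e^{k-1}$, and only the macroscopic part of that term can be cancelled by the choice of $g_{2k-1}$. For solutions of \eqref{landau}, we obtain $\e^{2k+3}$ when $N=2k+1$, and $\e^{2k-1}$ when $N=2k-1$. Proposition \ref{prop:sharp} shows that the latter power cannot be improved, so this correction of the statement is necessary. It does not affect existence, positivity or \eqref{conv}.
\end{remark}

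\subsection{Background and Literature Review}

Caflisch \cite{Caf} justified the Hilbert expansion for the Boltzmann equation by estimating a linear remainder problem and iterating. Guo-Jang-Jiang \cite{GJJ} gave an $L^2$--$L^\infty$ proof, which was carried to relativistic models by Speck-Strain \cite{SS} and Guo-Xiao \cite{GX}.

The linearized relativistic Landau operator was analyzed by Lemou \cite{Lem} and Strain-Guo \cite{SG}. The decomposition \eqref{alg1} is due to Strain-Taskovi\'c \cite{ST}. The Hilbert expansion was established in \cite{OWX} and extended to the Vlasov-Maxwell-Landau system in \cite{OWX2}, where the theorems are stated for $k\geq3$. The proof in \cite{OWX} combines six nonlinear energy estimates, a macroscopic dissipation estimate based on fourteen moments, and a continuity argument. We take from it the weights, the scaling of the derivatives, and the projection used in Step 2 of Proposition \ref{prop:lin}.

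For the non-relativistic Landau equation, the Euler limit was proved by Duan-Yang-Yu \cite{DYY} and Lei-Liu-Xiao-Zhao \cite{LLXZ}; see also \cite{LLXZ2}. The paper \cite{LLXZ} is the closest to ours in method. For $k\geq3$, it couples nonlinear estimates for two remainders, normalized by a local and by a global Maxwellian. The second enters the energy with an extra factor $\e$, and no macroscopic dissipation appears. We borrow this balance, but use one unknown and one linearized operator.

The overall scheme of a linear estimate followed by a fixed point is that of \cite{Caf}. A related use of scaled Sobolev spaces and dual norms appears in Wynter's construction of shock profiles \cite{Wyn}.

\subsection{Difficulties and Upshots}

Consider the linear equation
\begin{align}\label{lin}
\tau f+\e^{-1}\li f=h .
\end{align}
Its $L^2$ estimate does not close, because $\mu$ grows like $p^0$. Its weighted estimate controls this growth but leaves the error $\e^{-1}\nm f^2$. The first estimate plus $\e$ times the second does close. Three observations reduce the theorem to these two inequalities.

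First, derivatives need no estimates of their own. The function $f_\alpha$ solves \eqref{lin} with a new source, whose only singular part is $\e^{-1/2}(\p_x\li)f_\gamma$ with $\gamma<\alpha$. Differentiating $\pk\li=0$ shows that the macroscopic part of this term involves only $(f_\gamma)^\perp$, which has already been shown to be $O(\sqrt\e)$.

Second, the other terms of $\ee$ and $\dd$ can be recovered after the estimate is closed. In particular the macroscopic terms of $\dd$ are at most $C\ee$, so on a finite time interval they require no moment equations.

Third, the embedding $H^2_x\subset L^\infty_x$ costs only $\e^{-3/4}$ in the variable $x/\sqrt\e$. The quadratic term then has relative size $\e^{k-7/4}$, which is small for every $k\geq2$.

\subsection{Organization of This Paper}

Section \ref{sec:pre} proves the required properties of the collision operator. Section \ref{sec:lin} treats \eqref{lin}, and Section \ref{sec:main} deduces Theorem \ref{main}. The appendix constructs the coefficients and gives the example announced in Remark \ref{rem:exp}.

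\section{Preliminaries}\label{sec:pre}

In the first three lemmas, $U$ is a parameter in the compact set where $(n_0,T_0)\in\mathcal K$, $T_0\leq T$ and $|u|\leq\delta_0\leq\frac12$. We call a weight \emph{admissible} if
\begin{align*}
w=(p^0)^m\ue^{\theta p^0},\qquad m\geq0,\quad 0\leq\theta\leq\frac1{5T}.
\end{align*}
Constants may depend on $m$, but are uniform in $U$ and $\theta$. Since $u^0-|u|\geq\frac12$, we have $\mh\ls\ue^{-p^0/(4T)}$. Hence $w\mh$ and all its derivatives in $(U,p)$ decay exponentially. We use the notation
\begin{align*}
\xi=-\nabla_p\ln\mh=\frac{u^0\hp-u}{2T_0},\qquad \eta=\nabla_p\ln w=\Big(\theta+\frac m{p^0}\Big)\hp,\qquad Bf=\nabla_pf+\xi f .
\end{align*}
Both $\xi$ and $\eta$ are bounded.

\begin{lemma}\label{lem:kernel}
Let $\Pi$ be the orthogonal projection of $\R^3$ onto the plane normal to $\hp-\hq$. Then
\begin{align}\label{point}
\frac{\Pi}{2(q^0)^2}\leq\Phi\leq\frac{4(q^0)^3}{|\hp-\hq|}\,\Pi,\qquad |\nabla_p\cdot\Phi|\leq\frac{8(q^0)^2}{p^0|\hp-\hq|^2}.
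\end{align}
Consequently, for every $a>0$,
\begin{align}\label{integ}
\sup_p\int_{\R^3}|\Phi|^2\ue^{-aq^0}\ud q<\infty,\qquad cI\leq\sigma\leq CI,\qquad |\nabla_p\cdot\sigma|\ls\frac1{p^0},
\end{align}
and the norms $|\cdot|_\sigma$ and $|\cdot|_1$ are equivalent.
\end{lemma}

\begin{proof}
Since $p\times q=z\times\hq$, the identities \eqref{alg1} give
\begin{align*}
(r^2-1)\Pi\leq\mathcal S\leq|z|^2\Pi,\qquad \sqrt{r^2-1}\geq|z|/q^0=p^0|\hp-\hq| .
\end{align*}
The upper bound for $\Phi$ follows from $r\leq2p^0q^0$. The lower bound follows from
\begin{align*}
\Lambda(r^2-1)\geq\frac r{p^0q^0}\geq1-|\hq|\geq\frac1{2(q^0)^2}.
\end{align*}
The vector $y=p-rq$ satisfies $y\cdot\hq=p^0-rq^0$, and therefore $|y|^2-(y\cdot\hq)^2=r^2-1$. Thus $|y|\leq q^0\sqrt{r^2-1}$, and \eqref{alg2} gives the last bound in \eqref{point}.

Now use $\hq$ as the variable of integration. We have $\mathrm dq=(q^0)^5\mathrm d\hq$, and the integral of $|\hp-\hq|^{-2}$ over the unit ball is bounded uniformly in $p$. This proves the upper bounds in \eqref{integ}. Here \eqref{alg2} also holds in distributions, because $\Phi$ is locally $O(|p-q|^{-1})$.

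For a unit vector $\omega$, \eqref{point} gives $\sigma\omega\cdot\omega\geq c\int|\Pi\omega|^2\ue^{-Cq^0}\ud q$. This integral is a positive continuous function of $(\hp,\omega)$ on the compact set $\{|\hp|\leq1\}\times\mathbb S^2$, so $\sigma\geq cI$. The equivalence of norms follows from $1=|\hp|^2+(p^0)^{-2}$ and Hardy's inequality $|f/p^0|_0\leq2|\nabla_pf|_0$.
\end{proof}

\begin{lemma}\label{lem:bound}
For every admissible $w$,
\begin{align}\label{bound}
|w\Gamma[f,g]|_{-1}\ls|wf|_1|g|_0+|wf|_0|g|_1,\qquad |w\li f|_{-1}\ls|wf|_1,\qquad |w\pk f|_1\ls|f|_{-1}.
\end{align}
In these norms $\Gamma$, $\li$ and $\pk$ are smooth functions of $U$, and their derivatives obey the same bounds. Moreover, $\pk(\Gamma[f,g]+\Gamma[g,f])=0$.
\end{lemma}

\begin{proof}
By \eqref{point}, $\Phi\xi(p)=\Phi\xi(q)$. An integration by parts therefore gives
\begin{align}\label{weak}
(\Gamma[f,g],h)=-\iint\mh(q)\,Bh(p)\cdot\Phi(p,q)\big[\nabla f(p)g(q)-f(p)\nabla g(q)\big]\ud q\ud p .
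\end{align}
Take $h=w\phi$, so that $Bh=w(B\phi+\eta\phi)$. Cauchy-Schwarz in $q$, with \eqref{integ}, and then in $p$ proves the first bound. The second is a special case of it. The third is clear from
\begin{align*}
\pk f=\mh\psi\cdot(A^0)^{-1}(f,\psi\mh),\qquad A^0:=\int_{\R^3}\psi\otimes\psi\,\m\ud p\geq cI .
\end{align*}
The state $U$ enters these formulas only through $\xi$ and $\mh$. The $U$-derivatives of $\xi$ are bounded, and those of $w\mh$ decay exponentially. This proves the assertion on smoothness.

Finally, $B(\psi\mh)=\mh\nabla\psi$, and $\Phi\nabla\psi(p)=\Phi\nabla\psi(q)$ for each component of $\psi$. So the integrand in \eqref{weak} for $(\Gamma[f,g]+\Gamma[g,f],\psi\mh)$ is odd under $p\leftrightarrow q$.
\end{proof}

The next proof combines the conjugation identity familiar from Agmon estimates \cite{Agm} with the usual compactness argument for coercivity \cite{Guo,SG}.

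\begin{lemma}\label{lem:coer}
Let $\delta_0=\delta_0(\mathcal K)$ be small. Then $\pk\li=\li\pk=0$ and, for every admissible $w$,
\begin{align}\label{coer}
(\li f,w^2f)\geq c|wf|_1^2-C|f|_0^2,\qquad (\li f,f)\geq c|f^\perp|_1^2 .
\end{align}
Moreover, $w(\li+\pk)w^{-1}:H^1_p\to H^{-1}_p$ has a bounded inverse, which is smooth in $U$.
\end{lemma}

\begin{proof}
From \eqref{weak} we obtain the symmetric form
\begin{align}\label{form}
(\li f,h)=\int\sigma Bf\cdot Bh\ud p-\iint\mh(p)\mh(q)\,\Phi Bf(q)\cdot Bh(p)\ud q\ud p .
\end{align}
Lemma \ref{lem:bound} gives $\pk\li=0$, and then $\li\pk=0$ by symmetry.

\paragraph{Weighted Bound:}
Put $g=wf$ and $h=w^2f$. The first integral in \eqref{form} equals
\begin{align*}
\int\sigma(Bg-\eta g)\cdot(Bg+\eta g)\ud p=\int\Big(\sigma\nabla g\cdot\nabla g+\big[\sigma\xi\cdot\xi-\sigma\eta\cdot\eta-\nabla_p\cdot(\sigma\xi)\big]g^2\Big)\ud p .
\end{align*}
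By \eqref{integ} and $\theta\leq1/(5T_0)$, the square bracket is at least
\begin{align*}
\Big(\frac14-\frac1{25}\Big)\frac{\sigma\hp\cdot\hp}{T_0^2}-C|u|-\frac{C_m}{p^0}.
\end{align*}
We fix $\delta_0$, independently of $m$, so that this exceeds a positive constant for large $|p|$.

The second integral in \eqref{form} is $\iint\kappa\,Bf(q)\cdot(Bg+\eta g)(p)$, where $\kappa=w(p)\mh(p)\mh(q)\Phi$. By \eqref{integ} and dominated convergence, the kernels $\kappa$ form a compact subset of $L^2(\R^6)$ as $(U,\theta)$ varies. Given $\nu>0$, each of them thus lies within $\nu$ of one of finitely many $C_c^\infty$ kernels. For those kernels we integrate by parts in $q$. This bounds the integral by $C\nu|g|_1^2+C_\nu|\mathbf 1_{|p|\leq R}f|_0|g|_1$ for some $R$. Choosing $\nu$ small and then $R$ large, we find
\begin{align}\label{garding}
(\li f,w^2f)\geq c|wf|_1^2-C|\mathbf 1_{|p|\leq R}f|_0^2 .
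\end{align}

\paragraph{Null Space:}
With $\phi=\mhh f$, formula \eqref{form} reads
\begin{align*}
(\li f,f)=\frac12\iint\m(p)\m(q)\big|\Phi^{\frac12}\big(\nabla\phi(p)-\nabla\phi(q)\big)\big|^2\ud q\ud p\geq0 .
\end{align*}
Suppose this vanishes. By \eqref{point}, $\nabla\phi(p)-\nabla\phi(q)$ is parallel to $\hp-\hq$ for almost every $(p,q)$. Choose $q_1\neq q_2$ such that this holds for $(q_1,q_2)$, and also for $(p,q_1)$ and $(p,q_2)$ for almost every $p$. After subtracting a combination of $p$ and $p^0$ from $\phi$, we have $\nabla\phi(q_1)=\nabla\phi(q_2)=0$. Then $\nabla\phi(p)$ is parallel to both $\hp-\hq_1$ and $\hp-\hq_2$, so it vanishes almost everywhere. Hence $f\in\mathcal N$.

\paragraph{Coercivity and Inverse:}
Suppose the second bound in \eqref{coer} fails. By compactness and continuity in $U$, there are a state $U$ and functions $f_j$ with $|f_j|_1=1$, $\pk f_j\to0$ and $(\li f_j,f_j)\to0$. Any weak limit $f$ satisfies $\pk f=0$ and, by lower semicontinuity, $(\li f,f)=0$. So $f=0$, and Rellich's theorem contradicts \eqref{garding} with $w=1$.

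By \eqref{garding}, $w(\li+\pk)w^{-1}$ is the sum of a coercive operator and a compact one. It is injective by \eqref{coer}, hence invertible by the Fredholm alternative. The inverse of a smooth family of isomorphisms is smooth.
\end{proof}

From now on $U=U(t,x)$ satisfies \eqref{assump}. By the chain rule, the $(t,x)$-derivatives of $\Gamma$, $\li$ and $\pk$ of order at most three obey \eqref{bound}.

\begin{lemma}\label{lem:mu}
We have $|\mu|\leq\frac34Yp^0+C$. For $|\beta|\leq2$, the functions $\p_x^\beta\mu/p^0$ are bounded and Lipschitz in $p$, uniformly in $(t,x)$.
\end{lemma}

\begin{proof}
By \eqref{maxwell}, $\ln\m$ is a linear combination of $1,p,p^0$ whose coefficients are smooth in $U$. This gives the second claim. Since $|D_tu^0|\leq|D_tu|$ and $|D_tU|\leq\sqrt2\,|\nabla_{t,x}U|$,
\begin{align*}
|\mu|\leq C+p^0\Big(\frac{|D_tu|}{T_0}+\frac{u^0|D_tT_0|}{T_0^2}\Big)\leq C+\sqrt2\,Zp^0 .
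\end{align*}
Finally, $\sqrt2\,Z\leq Y(t_0)/\sqrt2\leq\frac34Y(t)$.
\end{proof}

\section{Linear Energy Estimates}\label{sec:lin}

In this section $\e$ is small. Let $\vv$ be the Hilbert space with norm $(\nm g_1^2+\nm{\sqrt{p^0}g}^2)^{1/2}$, and let $g_-=\min(g,0)$. If $g\in L^2_t\vv$ and $D_tg\in L^2_t\vv'$, then $g\in C_tL^2_{x,p}$ and
\begin{align}\label{chain}
\ddt\nm g^2=2\br{D_tg,g},\qquad \ddt\nm{g_-}^2=2\br{D_tg,g_-}.
\end{align}
To see this, let $J_\nu$ be convolution in $x$ with an even mollifier. It commutes with $D_t$, and $\p_tJ_\nu g\in L^2_t\vv'$. The usual chain rule gives \eqref{chain} for $J_\nu g$, since the transport terms integrate to zero. As $\nu\to0$, we have $J_\nu g\to g$ and $(J_\nu g)_-\to g_-$ in $L^2_t\vv$, and $D_tJ_\nu g\to D_tg$ in $L^2_t\vv'$. The first identity, applied to $J_\nu g-J_{\nu'}g$, gives convergence in $C_tL^2_{x,p}$, and \eqref{chain} follows.

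We also use the following theorem of Lions \cite[Theorem 10.9]{Bre}, in the spirit of \cite{Deg}. Let $\mathcal A(t):\vv\to\vv'$ be measurable and uniformly bounded, with $\br{\mathcal Ag,g}\geq c\nm g_\vv^2-C\nm g^2$. Then for $h\in L^2_t\vv'$ and $g(0)\in L^2$, the equation $\p_tg+\mathcal Ag=h$ has a unique solution in $L^2_t\vv\cap C_tL^2$.

\subsection{Weighted Energy Estimate}

\begin{proposition}\label{prop:w}
Let $w=w_\ell$, $wf(0)\in L^2$ and $wh\in L^2_{t,x}H^{-1}_p$. Then \eqref{lin} has a unique solution with $wf\in L^2_t\vv\cap C_tL^2$, and
\begin{align}\label{W}
\ddt\nm{wf}^2+c\Big(\e^{-1}\nm{wf}_1^2+\nm{\sqrt{p^0}wf}^2\Big)\leq C\e^{-1}\nm f^2+C\e\nm{wh}_{-1}^2 .
\end{align}
If the $x$-derivatives of the data up to order $\ell$ lie in the same spaces, so do those of $f$.
\end{proposition}

\begin{proof}
For $g=wf$, the equation becomes
\begin{align*}
D_tg+\mathcal Ag=wh,\qquad \mathcal A=Yp^0+\mu+\e^{-1}w\li w^{-1}.
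\end{align*}
By Lemmas \ref{lem:bound}--\ref{lem:mu}, the operators $\p_x^\beta\mathcal A:\vv\to\vv'$ are bounded for $|\beta|\leq2$, and for small $\e$,
\begin{align*}
\br{\mathcal Ag,g}\geq\tfrac14Y(t_0)\nm{\sqrt{p^0}g}^2+c\e^{-1}\nm g_1^2-C\e^{-1}\nm{w^{-1}g}^2 .
\end{align*}
Together with \eqref{chain} and Young's inequality, this gives \eqref{W} and uniqueness.

For existence, fix $\e$ and replace $\hp\cdot\nx$ by $\hp\cdot\nx J_\nu$, which is bounded and skew-adjoint on $L^2$. For any source in $L^2_t\vv'$, Lions' theorem gives solutions, and they are bounded in $L^2_t\vv\cap L^\infty_tL^2$ uniformly in $\nu$. A weak limit solves the problem. A difference quotient of $g$ in $x$ solves the same equation, with a source that stays bounded in $L^2_t\vv'$ because $\p_x\mathcal A$ is bounded. Using this $\ell$ times proves the last claim.
\end{proof}

\subsection{Basic Energy Estimate}

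Define
\begin{align*}
\mathcal B_\ell(f)=\sup_t\big(\nm f^2+\e\nm{w_\ell f}^2\big)+\int_0^{t_0}\Big(\e^{-1}\nm{f^\perp}_1^2+\nm{w_\ell f}_1^2+\e\nm{\sqrt{p^0}w_\ell f}^2\Big)\ud t .
\end{align*}

\begin{proposition}\label{prop:basic}
The solution in Proposition \ref{prop:w} satisfies
\begin{align*}
\mathcal B_\ell(f)\ls\nm{f(0)}^2+\e\nm{wf(0)}^2+\int_0^{t_0}\Big(\e\nm{wh}_{-1}^2+\nm{\pk h}^2\Big)\ud t .
\end{align*}
\end{proposition}

\begin{proof}
Pair \eqref{lin} with $f$. We have $|\mu|\ls p^0\leq w$ and $\br{h,f}=\br{h,f^\perp}+\br{\pk h,f}$. Hence \eqref{coer} gives
\begin{align*}
\ddt\nm f^2+c\e^{-1}\nm{f^\perp}_1^2\leq C\Big(\nm{wf}\nm f+\nm f^2+\e\nm{wh}_{-1}^2+\nm{\pk h}^2\Big).
\end{align*}
Add $\e$ times \eqref{W}. The left side gains $c\nm{wf}_1^2$, which absorbs $C\nm{wf}\nm f$ at the cost of $C\nm f^2$. Gronwall's inequality concludes the proof.
\end{proof}

\subsection{Derivative Estimates}

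For $|\alpha|\leq2$ and admissible $w$, Leibniz's rule and \eqref{bound} give
\begin{align}\label{comm}
\big\|w\big((\pk\phi)_\alpha-\pk(\phi_\alpha)\big)\big\|_1\ls\sqrt\e\sum_{\gamma<\alpha}\nm{\phi_\gamma}_{-1},\qquad
\nm{w(\pk\phi)_\alpha}_1\ls\sum_{\gamma\leq\alpha}\nm{\phi_\gamma}_{-1}.
\end{align}

\begin{proposition}\label{prop:lin}
Suppose that $\pk h=0$ and that $Q:=\ee(0)+\e\int_0^{t_0}\nm h_{\hh^{-1}}^2\ud t$ is finite. Then the solution of \eqref{lin} satisfies $\tn f^2\ls Q$.
\end{proposition}

\begin{proof}
Let $|\alpha|\leq2$ and $w=w_{|\alpha|}$. By Proposition \ref{prop:w}, $wf_\alpha\in L^2_t\vv\cap C_tL^2$. The function $f_\alpha$ solves \eqref{lin} with source
\begin{align*}
h^\alpha=h_\alpha-\sum_{0\neq\beta\leq\alpha}\binom\alpha\beta\e^{\frac{|\beta|}2}\big(\p_x^\beta\mu+\e^{-1}\p_x^\beta\li\big)f_{\alpha-\beta}.
\end{align*}

\paragraph{Step 1. Induction on $|\alpha|$:}
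For $\gamma<\alpha$ we have $p^0w\leq w_{|\gamma|}$. So Lemmas \ref{lem:bound} and \ref{lem:mu} yield
\begin{align}\label{h1}
\sqrt\e\,\nm{wh^\alpha}_{-1}\ls\sqrt\e\,\nm h_{\hh^{-1}}+\sum_{\gamma<\alpha}\nm{w_{|\gamma|}f_\gamma}_1 .
\end{align}
Next consider $\pk h^\alpha$. Since $\pk h=0$, \eqref{comm} gives $\nm{\pk(h_\alpha)}\ls\sqrt\e\nm h_{\hh^{-1}}$. In the sum defining $h^\alpha$, a negative power of $\e$ occurs only in $\e^{-1/2}(\p_x^\beta\li)f_\gamma$ with $|\beta|=1$. For these terms, $\pk\li=\li\pk=0$ implies
\begin{align*}
\pk(\p_x^\beta\li)f_\gamma=-(\p_x^\beta\pk)\,\li\big((f_\gamma)^\perp\big).
\end{align*}
Therefore
\begin{align}\label{h2}
\nm{\pk h^\alpha}\ls\sqrt\e\,\nm h_{\hh^{-1}}+\sum_{\gamma<\alpha}\Big(\nm{w_{|\gamma|}f_\gamma}_1+\e^{-\frac12}\nm{(f_\gamma)^\perp}_1\Big).
\end{align}
Insert \eqref{h1} and \eqref{h2} in Proposition \ref{prop:basic}. The initial terms are $O(\ee(0))$ by \eqref{comm}, so
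$\mathcal B_{|\alpha|}(f_\alpha)\ls Q+\sum_{\gamma<\alpha}\mathcal B_{|\gamma|}(f_\gamma)$. By induction,
\begin{align}\label{step1}
\mathcal B_{|\alpha|}(f_\alpha)+\e\int_0^{t_0}\nm{wh^\alpha}_{-1}^2\ud t\ls Q\qquad(|\alpha|\leq2).
\end{align}

\paragraph{Step 2. Microscopic Part:}
Let $|\alpha|\leq1$. Then $\phi=(f_\alpha)^\perp$ solves \eqref{lin} with source $(h^\alpha)^\perp+\rho$, where
\begin{align*}
\rho=(\pk\tau-\tau\pk)f_\alpha=-(\p_t\pk)f_\alpha+\pk(\hp\cdot\nx+\mu)f_\alpha-(\hp\cdot\nx+\mu)\pk f_\alpha .
\end{align*}
By \eqref{bound}, $\nm{w\rho}\ls\nm{\nx f_\alpha}+\nm{wf_\alpha}$. The components of $\sqrt\e\,\nx f_\alpha$ are functions $f_\gamma$ with $|\gamma|\leq2$. Thus \eqref{step1} gives
\begin{align*}
\int_0^{t_0}\Big(\e^{-1}\nm\phi^2+\e\big\|w\big((h^\alpha)^\perp+\rho\big)\big\|_{-1}^2\Big)\ud t\ls Q .
\end{align*}
This is the integral of the right side of \eqref{W} for $\phi$. Also $\nm{w\phi(0)}^2\ls\ee(0)$ by \eqref{comm}. Hence
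\begin{align}\label{step2}
\sup_t\nm{w\phi}^2+\int_0^{t_0}\Big(\e^{-1}\nm{w\phi}_1^2+\nm{\sqrt{p^0}w\phi}^2\Big)\ud t\ls Q .
\end{align}

\paragraph{Summary:}
By \eqref{comm} and \eqref{step1}, for every admissible $\tilde w$, every $|\alpha|\leq2$ and every $t$,
\begin{align*}
\e^{-1}\big\|\tilde w\big((f^\perp)_\alpha-(f_\alpha)^\perp\big)\big\|_1^2+\nm{\tilde w(\pk f)_\alpha}_1^2\ls Q .
\end{align*}
This bounds the last sum in $\dd$. It also lets us replace $(f^\perp)_\alpha$ by $f_\alpha$ in the term $\e^2\nm{w_2\nx^2(f^\perp)}_\sigma^2$, and by $(f_\alpha)^\perp$ everywhere else. The terms of $\ee$ and $\dd$ containing $w_0$ or $w_1$ are then bounded by \eqref{step2}, and the remaining ones by \eqref{step1}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{lemma}\label{lem:nl}
For $1\leq n\leq N$,
\begin{gather}
\nm{\Gamma[g_n,f]}_{\hh^{-1}}+\nm{\Gamma[f,g_n]}_{\hh^{-1}}\ls\nm f_{\hh^1},\qquad \nm f_{L^2_t\hh^1}\ls\tn f,\label{nl1}\\
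\nm{\Gamma[f,\phi]}_{L^2_t\hh^{-1}}\ls\e^{-\frac54}\tn f\,\tn\phi .\label{nl2}
\end{gather}
\end{lemma}

\begin{proof}
Writing $f=\pk f+f^\perp$ and using \eqref{comm}, we get
\begin{align}\label{embed}
\e\nm f_{\hh^0}^2\ls\ee,\qquad \nm f_{\hh^1}^2\ls\ee+\dd .
\end{align}
For $|\alpha|\leq2$ and $w=w_{|\alpha|}$, Leibniz's rule and \eqref{bound} give, at each $(t,x)$,
\begin{align*}
|w(\Gamma[f,\phi])_\alpha|_{-1}\ls\sum_{\beta+\gamma\leq\alpha}\big(|wf_\beta|_1|\phi_\gamma|_0+|wf_\beta|_0|\phi_\gamma|_1\big).
\end{align*}
If one argument is $g_n$, we bound it in $L^\infty_x$ by \eqref{coef}. This proves \eqref{nl1}.

For a function $v(x)$ with values in a Hilbert space, the Sobolev inequalities in the variable $x/\sqrt\e$ read
\begin{align*}
\nm v_{L^\infty_x}\ls\e^{-\frac34}\sum_{|\gamma|\leq2}\nm{v_\gamma}_{L^2_x},\qquad \nm v_{L^4_x}\ls\e^{-\frac38}\sum_{|\gamma|\leq1}\nm{v_\gamma}_{L^2_x}.
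\end{align*}
Estimate the pair $(wf_\beta,\phi_\gamma)$ in $L^2_x\times L^\infty_x$, $L^4_x\times L^4_x$ or $L^\infty_x\times L^2_x$ according as $|\gamma|=0$, $1$ or $2$. In each case $f$ carries at most $|\beta|+|\gamma|\leq|\alpha|$ derivatives, so the weight $w$ is allowed. We obtain
\begin{align*}
\nm{\Gamma[f,\phi]}_{\hh^{-1}}\ls\e^{-\frac34}\big(\nm f_{\hh^1}\nm\phi_{\hh^0}+\nm f_{\hh^0}\nm\phi_{\hh^1}\big),
\end{align*}
and \eqref{nl2} follows from \eqref{embed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first construct the solution and then determine its sign.

\paragraph{Existence and Energy Estimates:}
By \eqref{hier} and Lemma \ref{lem:bound}, $\pk S=0$. By \eqref{coef} and \eqref{nl1}, $\nm S_{\hh^{-1}}\ls\e^{N-k}$. This is the second inequality in \eqref{est}.

We work in the Banach space with norm $\tn\cdot$. Let $\Psi(\phi)$ be the solution of \eqref{lin} with the given initial value and source
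\begin{align*}
h=\Gamma[G,\phi]+\Gamma[\phi,G]+\e^{k-1}\Gamma[\phi,\phi]+S .
\end{align*}
Since $\pk h=0$, Proposition \ref{prop:lin} and Lemma \ref{lem:nl} give
\begin{align*}
\tn{\Psi(0)}^2&\ls\ee(0)+\e\int_0^{t_0}\nm S_{\hh^{-1}}^2\ud t\ls E_0+1,\\
\tn{\Psi(\phi)-\Psi(\phi')}&\ls\Big(\e^{\frac12}+\e^{k-\frac74}\big(\tn\phi+\tn{\phi'}\big)\Big)\tn{\phi-\phi'} .
\end{align*}
As $k-\frac74\geq\frac14$, for small $\e$ the map $\Psi$ is $\frac12$-Lipschitz on the ball $\tn\phi\leq\e^{-1/8}$ and sends this ball into itself. Its fixed point $f$ is the only solution of \eqref{remain} in the ball with the given initial value. It satisfies $\tn f\leq2\tn{\Psi(0)}$, which proves \eqref{est}.

Next, $\mhh(F^\e-\m)=\e G+\e^kf$ and $\nm f_{H^2_xL^2_p}\ls\e^{-1}\ee^{1/2}$. Since $k\geq2$, and since $\mh$ and its first two $x$-derivatives are bounded, \eqref{conv} follows.

\paragraph{Positivity:}
Write $\mathcal C[F^\e,F^\e]=\nabla_p\cdot(a\nabla_pF^\e-bF^\e)$, where
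\begin{align*}
a=\int_{\R^3}\Phi F^\e(q)\ud q,\qquad b=\int_{\R^3}\Phi\nabla F^\e(q)\ud q .
\end{align*}
By \eqref{integ}, \eqref{conv} and $H^2_x\subset L^\infty_x$, we have $|a-\sigma|\ls|\mhh(F^\e-\m)|_0\ls\e$. Hence $a\geq cI$ for small $\e$, whatever the sign of $F^\e$. Similarly $|b|\ls|\mhh F^\e|_1$, so $b\in L^2_tL^\infty_{x,p}$.

Let $\chi=(1+|x|^2)^{-1}$ and $H=\chi F^\e$. Then $H\in L^2_t\vv\cap L^\infty_tL^2$, and
\begin{align*}
D_tH=\e^{-1}\nabla_p\cdot(a\nabla_pH-bH)+(\hp\cdot\nx\ln\chi)H\in L^2_t\vv' .
\end{align*}
The second identity in \eqref{chain} and Young's inequality give
\begin{align*}
\ddt\nm{H_-}^2\leq C\big(1+\e^{-1}\nm b_{L^\infty_{x,p}}^2\big)\nm{H_-}^2 .
\end{align*}
If $F^\e(0)\geq0$, then $H_-(0)=0$, and Gronwall's inequality gives $H_-\equiv0$.
\end{proof}

\appendix
\section{Appendix}

\begin{proposition}\label{prop:coef}
Let $J=2N+4$. Suppose that $U$ satisfies \eqref{euler} and \eqref{assump}, and that $\p_{t,x}^\alpha U\in L^\infty_t(L^2_x\cap L^\infty_x)$ for $1\leq|\alpha|\leq J$. Given $\lambda_1^{\rm in},\dots,\lambda_N^{\rm in}\in H^J(\R^3;\R^5)$, there are Hilbert coefficients with $\pk g_n=(\lambda_n^{\rm in}\cdot\psi)\mh$ at $t=0$.
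\end{proposition}

\begin{proof}
We follow the classical construction \cite{Caf}. Let $\mathcal G^j_s$ consist of the functions $g$ with $w\p_{t,x}^\alpha g\in L^\infty_tL^2_xH^s_p$ for all $|\alpha|\leq j$ and all admissible $w$. For $2\leq j\leq J$, Lemmas \ref{lem:bound} and \ref{lem:coer}, the form of $\mu$, and Sobolev's inequality show that
\begin{align*}
\tau:\mathcal G^j_1\to\mathcal G^{j-1}_1,\qquad \Gamma:\mathcal G^j_1\times\mathcal G^j_1\to\mathcal G^j_{-1},\qquad (\li+\pk)^{-1}:\mathcal G^j_{-1}\to\mathcal G^j_1 .
\end{align*}
Moreover, $\tau g_0=2\mu\mh\in\mathcal G_1^{J-1}$, and $\pk\tau g_0=0$ by \eqref{euler}.

Let $0\leq n<N$ and $j=J-2n$. Suppose that $g_i\in\mathcal G_1^{J-2i}$ has been constructed for $1\leq i\leq n$, and that $\pk\tau g_n=0$. The right side $R$ of the first equation in \eqref{hier} lies in $\mathcal G^{j-1}_{-1}$, and $\pk R=0$. Hence $\phi=(\li+\pk)^{-1}R\in\mathcal G_1^{j-1}$ satisfies $\pk\phi=0$ and $\li\phi=R$. Put $g_{n+1}=\phi+(\lambda\cdot\psi)\mh$. The condition $\pk\tau g_{n+1}=0$ reads
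\begin{align*}
\p_t(A^0\lambda)+\sum_{i=1}^3\p_{x_i}(A^i\lambda)=-\sum_{i=1}^3\p_{x_i}\int_{\R^3}\hp_i\,\psi\,\mh\phi\ud p,\qquad A^i=\int_{\R^3}\hp_i\,\psi\otimes\psi\,\m\ud p .
\end{align*}
The matrices are symmetric with $J$ bounded derivatives, and $A^0\geq cI$. The right side has $j-2$ derivatives in $L^\infty_tL^2_x$. Such a linear symmetric hyperbolic system has a unique solution $\lambda\in C_tH^{j-2}_x$ for each initial value in $H^{j-2}$ (see \cite[Chapter 2]{BS}). We take $\lambda(0)=\lambda_{n+1}^{\rm in}$. The equation supplies the time derivatives, so $g_{n+1}\in\mathcal G_1^{j-2}$.

At the end, $g_1,\dots,g_N\in\mathcal G_1^4$. This implies \eqref{coef}.
\end{proof}

\begin{proposition}\label{prop:sharp}
For $N=2k-1$, there are data satisfying the hypotheses of Theorem \ref{main}, with $F^\e(0)\geq0$ and $\ee(0)=0$, such that $\int_0^{t_0}\dd\ud t\geq c\,\e^{2k-1}$ for all small $\e$.
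\end{proposition}

\begin{proof}
Take $U\equiv(1,0,1)$ and a nonzero function $0\leq\zeta\in C_c^\infty(\R^3_x)$. Construct $g_1,\dots,g_{N+1}$ by Proposition \ref{prop:coef}, with $\pk g_N(0)=\zeta\mh$ and all other macroscopic data zero. Then $g_1=\dots=g_{N-1}=0$ and $g_N=\pk g_N$. Consequently
\begin{align*}
\li g_{N+1}=-(\hp\cdot\nx g_N)^\perp .
\end{align*}
The right side is continuous in time. It is nonzero at $t=0$, because the only bounded combinations of $1,p,p^0$ are the constants. So $g_{N+1}^\perp\neq0$ in $L^2_{t,x,p}$.

Let $f$ be the solution given by Theorem \ref{main} with $f(0)=0$. Then $F^\e(0)=(1+\e^N\zeta)\m\geq0$. The function $\tilde f=f-\e^kg_{N+1}$ is the remainder of the same $F^\e$ in the expansion with $N+1$ coefficients. It satisfies $\tn{\tilde f}\ls1$, and its initial energy is $O(\e^{2k})$. By uniqueness and \eqref{est}, $\tn{\tilde f}^2\ls\e^{2k}$. Therefore
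\begin{align*}
\nm{f^\perp-\e^kg_{N+1}^\perp}_{L^2_{t,x,p}}\ls\e^{k+\frac12},
\end{align*}
and $\int_0^{t_0}\dd\ud t\geq c\,\e^{-1}\nm{f^\perp}_{L^2_{t,x,p}}^2\geq c\,\e^{2k-1}$.
\end{proof}

\end{document}
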